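# A direct consistency proof for topological coinduction with Church's thesis and choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maietti, Maschio and Rathjen proved that the intensional level of the Minimalist Foundation, with inductive covers and coinductive positivity relations, is consistent with the axiom of choice and Church's thesis, relative to CZF+REA. Both of their proofs pass through a type theory with a superuniverse. We give a self-contained proof using one realizability model, built directly in CZF+REA. The realizers of a positivity relation are the intersection of its finite approximations, so coinduction needs no additional set existence principle. The model also validates the ξ-rule.

## 1. Introduction

Let $\mathbf{mTT}_{cind}$ be the intensional level of the Minimalist Foundation [Mai09], extended with inductive covers $a\lhd V$ [MMR21] and coinductive positivity relations $a\ltimes V$ [MMR22]. Its rules are recalled in §2. Consider

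$$\mathbf{AC}:\quad (\forall x{:}A)(\exists y{:}B)\,R(x,y)\to(\exists f{:}\Pi_{x:A}B)(\forall x{:}A)\,R(x,fx),$$

$$\mathbf{CT}:\quad(\forall f{:}\mathsf N\to\mathsf N)(\exists e{:}\mathsf N)(\forall x{:}\mathsf N)(\exists z{:}\mathsf N)\,\big(T(e,x,z)\wedge fx=_{\mathsf N}U(z)\big).$$

Here $A,B$ are arbitrary collections, $R$ is any relation, and $T,U$ are Kleene's predicate and result function.

**Theorem.** *If $\mathbf{CZF}+\mathbf{REA}$ is consistent, then so is $\mathbf{mTT}_{cind}+\mathbf{AC}+\mathbf{CT}$. This remains true when the ξ-rule and the computation rules (1) below for coinduction are added.*

### Previous proofs

Consistency with AC+CT was proved for the base theory in [IMMS18], and for the theory with covers in [MMR21]. The first sentence of the Theorem is the main result of [MMR22] (Corollaries 5.6 and 6.11), which gives two proofs.

1. Realize the theory in $\mathbf{CZF}+\mathbf{REA}_{\bigcup}+\mathbf{RDC}$, using a theorem on coinductively defined sets. Interpret this set theory, through weakly inaccessible sets, in a type theory with a superuniverse. Then realize that type theory in CZF+REA.
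2. Define positivity in a type theory with a superuniverse, by an argument of Coquand. Then realize the superuniverse and its universes in CZF+REA.

Both proofs build on the model of [MMR21], defined by recursion on ordinals, and both exclude ξ. I know of no other proof. Later work takes the realizability of coinduction from [MMR22]; see [Sab24] and [CMM24].

### What is new

The proof below uses one model. It needs no superuniverse, inaccessible sets, choice principle, coinductive definition theorem or ordinals. It uses no result of [IMMS18], [MMR21] or [MMR22].

The main point is Lemma 3. Positivity is the greatest fixed point of an operator of the form $\forall i\,\exists y\,(\dots\wedge X(y))$. On truth values, its iteration need not stop at stage $\omega$, because the witness $y$ may change from stage to stage. A realizer supplies the *same* witness at every stage. On realizers, the iteration therefore stops at $\omega$.

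The surrounding techniques are known. We use terms as realizers, as in the Tait–Martin-Löf computability method [ML98], which makes every equality rule immediate. We generate the universe as a relation between types and their values, as in [All87]. Realizing CT by a quote operator that acts only on closed normal terms is an idea of Pédrot [Péd24], who used it for Martin-Löf type theory without covers or positivity.

Constructing coinductive types as $\omega$-limits is also familiar [AAG05, ACS15]. Those constructions use function extensionality, which contradicts AC+CT. Here the limit is taken in the model, where it is just an intersection.

### Results used

Besides Kleene's s-m-n and recursion theorems, we use three general facts.

- **(F1)** A combinatory reduction system (a rewrite system with binders) whose rules are left-linear and non-overlapping is confluent [KOR93]. The proof by parallel reduction is finitary, so it is available in CZF.
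- **(F2)** In CZF, any class of inference steps, each with a set of premises, has a least closed class. Each member of that class is the conclusion of a step whose premises lie in it [Acz86; AR10, Theorem 12.1.1].
- **(F3)** In CZF+REA, this least class is a set whenever the steps form a set [Acz86; AR10, Theorem 12.2.4].

## 2. The rules

The Minimalist Foundation distinguishes collections, sets, propositions and small propositions. These distinctions only restrict its rules, so we forget them, as in [Mai09, §2].

Write $\mathsf U_0$ for the collection $\mathsf{prop_s}$. Read "$A$ col" and "$A$ prop" as "$A$ type". Read "$A$ set" and "$A$ prop$_s$" as $A:\mathsf U_0$. Read $\forall$ and $\to$ as $\Pi$, read $\exists$ and $\wedge$ as $\Sigma$, read $\vee$ as $+$, and read $\bot$ as $\mathsf N_0$. Identify the term formers accordingly. Erase type annotations on $\lambda$ and the redundant first argument of $\mathsf{ax}_1,\mathsf{ax}_2$.

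Every rule of $\mathbf{mTT}_{cind}$ is then a special case of a rule below. Types count as terms. If an argument $d$ of an operator binds variables, $d[a,b]$ denotes substitution for them. Each rule includes as premises the judgements needed to form the types it mentions.

**Structural rules.** These are context formation, assumption, weakening, substitution and conversion (from $a:A$ and $A=B$ infer $a:B$).

**Formation.** $\mathsf U_0$ is a type, and so is each of its elements. Both the types and $\mathsf U_0$ are closed under $\mathsf N_0,\mathsf N_1,+,\Pi,\Sigma,\mathsf{List},\mathsf{Id}$. Given

$$A:\mathsf U_0,\qquad I[x]:\mathsf U_0\ \ (x{:}A),\qquad C[x,i]:A\to\mathsf U_0\ \ (x{:}A,\ i{:}I[x]),\qquad V:A\to\mathsf U_0$$

and $a:A$, we have $a\lhd V:\mathsf U_0$ and $a\ltimes V:\mathsf U_0$. The arguments $A,I,C$ of these two formers are suppressed in the notation.

**Functions.** Abstraction and application have their usual rules, with the computation rule $(\lambda x.b)a\rightsquigarrow b[a]$.

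**Inductive types.** Their introduction and computation rules are as follows.

| Type | Introduction | Computation |
|---|---|---|
| $\mathsf N_0$ | none | none for $\mathsf E_0(t)$ |
| $\mathsf N_1$ | $\star$ | $\mathsf E_1(\star,d)\rightsquigarrow d$ |
| $B+D$ | $\mathsf{inl}(b)$ for $b:B$ | $\mathsf E_+(\mathsf{inl}(b),d,d')\rightsquigarrow d[b]$ |
| | $\mathsf{inr}(c)$ for $c:D$ | $\mathsf E_+(\mathsf{inr}(c),d,d')\rightsquigarrow d'[c]$ |
| $\Sigma_{x:B}D$ | $\langle b,c\rangle$ for $b:B$, $c:D[b]$ | $\mathsf E_\Sigma(\langle b,c\rangle,d)\rightsquigarrow d[b,c]$ |
| $\mathsf{Id}(B,b,b)$ | $\mathsf{id}(b)$ | $\mathsf E_{\mathsf{Id}}(\mathsf{id}(b),d)\rightsquigarrow d[b]$ |
| $\mathsf{List}(B)$ | $\mathsf{nil}$ | $\mathsf E_L(\mathsf{nil},d,d')\rightsquigarrow d$ |
| | $\mathsf{cons}(l,b)$ for $l:\mathsf{List}(B)$, $b:B$ | $\mathsf E_L(\mathsf{cons}(l,b),d,d')\rightsquigarrow d'[l,b,\mathsf E_L(l,d,d')]$ |
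| $a\lhd V$ | $\mathsf{rf}(a,r)$ for $r:Va$ | $\mathsf E_\lhd(\mathsf{rf}(a,r),d,d')\rightsquigarrow d[a,r]$ |
| | $\mathsf{tr}(a,i,r)$ for $i:I[a]$, $r:\Pi_{y:A}(C[a,i]y\to y\lhd V)$ | $\mathsf E_\lhd(\mathsf{tr}(a,i,r),d,d')\rightsquigarrow d'[a,i,r,\lambda y.\lambda u.\mathsf E_\lhd(ryu,d,d')]$ |

Each has the usual dependent elimination rule into any family of types $P$, with one branch per introduction. For covers, the branches are

$$d[x,r]:P[x,\mathsf{rf}(x,r)],\qquad d'[x,i,r,g]:P[x,\mathsf{tr}(x,i,r)],$$

where $g:\Pi_{y:A}\Pi_{u:C[x,i]y}P[y,ryu]$. The conclusion is $\mathsf E_\lhd(t,d,d'):P[a,t]$ for $t:a\lhd V$.

The projections $\pi_0,\pi_1$ are defined from $\mathsf E_\Sigma$. We write $w_0=\pi_0w$, $w_1=\pi_0\pi_1w$ and $w_2=\pi_1\pi_1w$ for the components of a triple. The type $\mathsf N$ is $\mathsf{List}(\mathsf N_1)$, with numerals $\bar n$.

**Positivity.** If $q:a\ltimes V$, then

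$$\mathsf{ax}_1(q):Va,\qquad \mathsf{ax}_2(q,i):\Sigma_{y:A}\big(C[a,i]y\times(y\ltimes V)\big)\quad\text{for }i:I[a].$$

For coinduction, let $P[x]$ be any family of types over $A$. Suppose that, for $x:A$ and $z:P[x]$,

$$q_1[x,z]:Vx,\qquad q_2[x,i,z]:\Sigma_{y:A}\big(P[y]\times C[x,i]y\big)\quad\text{for }i:I[x].$$

Then $\mathsf{ax}_3(a,m,q_1,q_2):a\ltimes V$ whenever $a:A$ and $m:P[a]$.

We add two computation rules, which $\mathbf{mTT}_{cind}$ does not have. With $w=q_2[a,i,m]$, they are

$$\begin{aligned}\mathsf{ax}_1(\mathsf{ax}_3(a,m,q_1,q_2))&\rightsquigarrow q_1[a,m],\\ \mathsf{ax}_2(\mathsf{ax}_3(a,m,q_1,q_2),i)&\rightsquigarrow\langle w_0,\langle w_2,\mathsf{ax}_3(w_0,w_1,q_1,q_2)\rangle\rangle.\end{aligned}\tag{1}$$

**Equality.** Judgemental equality is generated by the typed instances of the computation rules, the equivalence rules, replacement of equals by equals, and congruence for all operators, including ξ.

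In CT, as usual, $T(e,x,z)$ stands for $\mathsf{Id}(\mathsf N,\tau[e,x,z],\bar0)$. The terms $\tau$ and $U$ are given by their primitive recursive definitions, so on numerals they compute the correct numerals.

## 3. Computation

From now on we work in CZF+REA. Untyped terms, possibly open and taken up to renaming of bound variables, are coded by natural numbers.

The *constructors* are the type formers, $\lambda$, $\mathsf{ax}_3$ and the introduction operators in the table. The *eliminators* are application, $\mathsf{ax}_1$, $\mathsf{ax}_2$ and the operators $\mathsf E$. We add two further operators, $\mathsf{quote}(f)$ and $\mathsf{run}(e,x)$.

Call a term *normal* if no computation rule of §2 applies to any subterm, and no closed subterm begins with $\mathsf{quote}$ or $\mathsf{run}$. Add the rules

$$\begin{aligned}\mathsf{quote}(f)&\rightsquigarrow\overline{e_f}&&\text{if $f$ is closed and normal},\\ \mathsf{run}(\bar e,\bar n)&\rightsquigarrow\langle\bar z,\langle\mathsf{id}(\bar0),\mathsf{id}(\overline{U(z)})\rangle\rangle&&\text{if $z$ is least with }T(e,n,z).\end{aligned}\tag{2}$$

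Here $e_f$ is the s-m-n index satisfying $\{e_f\}(n)\simeq\{p\}(\ulcorner f\urcorner,n)$, for a number $p$ chosen below. Reduction may take place anywhere in a term. Write $\equiv$ for the resulting convertibility relation. It is a congruence and is preserved by substitution.

For every $p$, the rules are left-linear, and no two apply at the same root. Every proper non-variable subterm of a left side is normal or begins with a constructor, so it is not a redex. Hence there are no overlaps, and reduction is confluent by (F1).

Reduction is recursively enumerable, uniformly in $p$. By the recursion theorem, choose $p$ so that $\{p\}(\ulcorner f\urcorner,n)$ searches for a reduction of $f\bar n$ to a numeral $\bar m$ and returns $m$. By confluence, for closed normal $f$,

$$f\bar n\equiv\bar m\quad\Longrightarrow\quad\{e_f\}(n)=m.\tag{3}$$

Let $\mathrm{WN}$ be the set of *normalizable* terms, those convertible to a normal term. Normal terms are irreducible, so each such term reduces to a unique normal form. Call it *neutral* if this normal form has a free variable and does not begin with a constructor. Let $\mathrm{Ne}$ be the set of neutral terms.

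**Lemma 1.**

(a) *Convertible terms that begin with constructors have the same constructor and convertible arguments. Such terms are not neutral.*

(b) *Variables are neutral. No closed term is neutral.*

(c) *Apply an operator to normalizable arguments. If it is a constructor, the result is normalizable. The result is neutral if the operator is an eliminator with neutral first argument, or is $\mathsf{quote}$ or $\mathsf{run}$ with an argument whose normal form is open.*

*Proof.* Part (a) follows from confluence, since no left side begins with a constructor. Part (b) holds because reduction creates no free variables. For (c), replace the arguments by their normal forms. In each case the resulting term is normal and has the required shape. ∎

## 4. Realizers for covers and positivity

A class $X$ of terms is *saturated* if it is closed under $\equiv$ and $\mathrm{Ne}\subseteq X\subseteq\mathrm{WN}$. A *family* of classes is always required to take equal values at convertible indices.

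For $Z\subseteq\mathrm{WN}$, let $[Z]$ consist of the neutral terms and the terms convertible to a member of $Z$. This class is saturated. For saturated $X$ and a family of saturated classes $Y(a)$, put

$$\textstyle\prod_{a\in X}Y(a)=\{f\in\mathrm{WN}: fa\in Y(a)\text{ for all }a\in X\},$$

$$\textstyle\sum_{a\in X}Y(a)=[\,\langle a,b\rangle: a\in X,\ b\in Y(a)\,].$$

Both are saturated by Lemma 1(c). For constant families we write $\to$ and $\times$.

**Lemma 2.**

(a) *If $b[a]\in Y(a)$ for all $a\in X$, then $\lambda x.b\in\prod_{a\in X}Y(a)$.*

(b) *A term $w$ lies in $\sum_{a\in X}Y(a)$ if and only if $w\in\mathrm{WN}\times\mathrm{WN}$, $\pi_0w\in X$ and $\pi_1w\in Y(\pi_0w)$.*

*Proof.* (a) Taking $a=x$ shows that $b$, and hence $\lambda x.b$, is normalizable. Also $(\lambda x.b)a\equiv b[a]$.

(b) Either side implies that $w$ is neutral or convertible to a pair $\langle a,b\rangle$ of normalizable terms. In the first case both sides hold. In the second, both say that $a\in X$ and $b\in Y(a)$. ∎

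Fix a saturated set $\mathbf A$ and families of saturated sets $\mathbf I(a)$, $\mathbf V(a)$, $\mathbf C(a,i,b)$, for $a,b\in\mathbf A$ and $i\in\mathbf I(a)$.

### Covers and lists

Let $\mathrm{Cov}$ be the least solution of

$$\mathrm{Cov}(a)=[\,\mathsf{rf}(a,r):r\in\mathbf V(a)\,]\ \cup\ \big[\,\mathsf{tr}(a,i,r):i\in\mathbf I(a),\ r\in\textstyle\prod_{b\in\mathbf A}(\mathbf C(a,i,b)\to\mathrm{Cov}(b))\,\big].$$

This is an inductive definition of pairs $(a,t)$. A step for $t\equiv\mathsf{tr}(a,i,r)$ has the premises $(b,rbu)$, for $b\in\mathbf A$ and $u\in\mathbf C(a,i,b)$. Its side conditions are that $r$ and all $rb$ are normalizable. The other steps have no premises. The steps form a set, so $\mathrm{Cov}$ is a set by (F3). The equation shows that it is a family of saturated sets.

Similarly, for saturated $X$, let $\mathrm{List}(X)$ be the least class $L$ with

$$L=[\mathsf{nil}]\cup[\,\mathsf{cons}(l,b):l\in L,\ b\in X\,].$$

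It exists by (F2). If $X$ is a set, then so is $L$, being the union of its finite stages.

### Positivity

For a family $X$ of saturated sets over $\mathbf A$, let $F(X)(a)$ be the set of $q\in\mathrm{WN}$ such that

$$\mathsf{ax}_1(q)\in\mathbf V(a)\quad\text{and}\quad\mathsf{ax}_2(q,i)\in\textstyle\sum_{b\in\mathbf A}\big(\mathbf C(a,i,b)\times X(b)\big)\ \text{ for all }i\in\mathbf I(a).$$

By Bounded Separation and Lemma 1(c), $F(X)$ is again a family of saturated sets. By recursion on $\omega$, define

$$\mathrm{Pos}_0(a)=\mathrm{WN},\qquad\mathrm{Pos}_{n+1}=F(\mathrm{Pos}_n),\qquad\mathrm{Pos}(a)=\bigcap_{n\in\omega}\mathrm{Pos}_n(a).$$

Then $\mathrm{Pos}$ is a family of saturated sets.

**Lemma 3.**

(a) $\mathrm{Pos}(a)\subseteq F(\mathrm{Pos})(a)$.

(b) *Let $\mathbf P$ be a family of saturated classes over $\mathbf A$. Suppose that for all $a\in\mathbf A$ and $m\in\mathbf P(a)$,*

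$$q_1[a,m]\in\mathbf V(a)\quad\text{and}\quad q_2[a,i,m]\in\textstyle\sum_{b\in\mathbf A}\big(\mathbf P(b)\times\mathbf C(a,i,b)\big)\ \text{ for all }i\in\mathbf I(a).$$

*Then $\mathsf{ax}_3(a,m,q_1,q_2)\in\mathrm{Pos}(a)$ for all $a\in\mathbf A$ and $m\in\mathbf P(a)$.*

*Proof.* (a) Let $q\in\mathrm{Pos}(a)$. Since $q\in\mathrm{Pos}_1(a)$, we have $\mathsf{ax}_1(q)\in\mathbf V(a)$. Fix $i\in\mathbf I(a)$ and put $w=\mathsf{ax}_2(q,i)$. By two uses of Lemma 2(b), the statement

$$w\in\textstyle\sum_{b\in\mathbf A}\big(\mathbf C(a,i,b)\times X(b)\big)$$

is equivalent to $w_2\in X(w_0)$ together with conditions not involving $X$. It holds for every $X=\mathrm{Pos}_n$. It therefore holds for their intersection.

(b) Taking variables for $a,i,m$ shows that $q_1,q_2$ are normalizable. We prove that $t=\mathsf{ax}_3(a,m,q_1,q_2)$ lies in $\mathrm{Pos}_n(a)$ by induction on $n$, for all $a,m$ at once. The case $n=0$ is Lemma 1(c).

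For the step, $\mathsf{ax}_1(t)\equiv q_1[a,m]\in\mathbf V(a)$. Given $i\in\mathbf I(a)$, put $w=q_2[a,i,m]$. Lemma 2(b) gives $w_0\in\mathbf A$, $w_1\in\mathbf P(w_0)$ and $w_2\in\mathbf C(a,i,w_0)$. By (1) and the induction hypothesis,

$$\mathsf{ax}_2(t,i)\equiv\langle w_0,\langle w_2,\mathsf{ax}_3(w_0,w_1,q_1,q_2)\rangle\rangle\in\textstyle\sum_{b\in\mathbf A}\big(\mathbf C(a,i,b)\times\mathrm{Pos}_n(b)\big).$$

Thus $t\in\mathrm{Pos}_{n+1}(a)$. ∎

## 5. The interpretation of types

An *assignment* $S$ is a family of saturated classes indexed by a $\equiv$-closed class $\operatorname{dom}S\subseteq\mathrm{WN}$. We write $S\subseteq S'$ if $S'$ extends $S$.

The following table defines a new assignment $S^+$. Its domain consists of the normalizable terms convertible to an entry whose components all lie in $\operatorname{dom}S$.

| Entry | Components | Value under $S^+$ |
|---|---|---|
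| a neutral term, or $\mathsf N_0$ | none | $\mathrm{Ne}$ |
| $\mathsf N_1$ | none | $[\star]$ |
| $B+D$ | $B$, $D$ | $[\mathsf{inl}(b):b\in S(B)]\cup[\mathsf{inr}(c):c\in S(D)]$ |
| $\Pi_{x:B}D$ | $B$, and $D[b]$ for $b\in S(B)$ | $\prod_{b\in S(B)}S(D[b])$ |
| $\Sigma_{x:B}D$ | $B$, and $D[b]$ for $b\in S(B)$ | $\sum_{b\in S(B)}S(D[b])$ |
| $\mathsf{Id}(B,b,c)$ | $B$ | $[\mathsf{id}(t):t\in S(B),\ b\equiv t\equiv c]$ |
| $\mathsf{List}(B)$ | $B$ | $\mathrm{List}(S(B))$ |
| $a\lhd V$ or $a\ltimes V$ | $A$, $I[b]$, $Vb$, $C[b,i]c$, for $b,c\in S(A)$ and $i\in S(I[b])$ | $\mathrm{Cov}(a)$ or $\mathrm{Pos}(a)$, respectively |

The last row applies only when $a\in S(A)$ and the values of the components are sets. These values serve as $\mathbf A,\mathbf I,\mathbf V,\mathbf C$ in §4.

By Lemma 1(a), a term determines its row, and it determines the arguments of its entry up to conversion. So $S^+$ is well defined. Its value at a term depends only on the values of the components. This gives two properties.

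- **Monotonicity.** If $S\subseteq S'$, then $S^+\subseteq S'^+$.
- **Agreement.** If $S$ and $S'$ agree on their common domain, so do $S^+$ and $S'^+$.

Also, if all values of $S$ are sets, so are all values of $S^+$.

**Lemma 4.** *There is an assignment $S_0$, all of whose values are sets, with $S_0^+=S_0$.*

*Proof.* Call an assignment *small* if it is a set of pairs $(A,X)$. By (F2), let $S_0$ be the least class of pairs such that $S\subseteq S_0$ implies $S^+\subseteq S_0$ for every small assignment $S$.

We show by induction on $(A,X)\in S_0$ that $(A,X')\in S_0$ implies $X=X'$. Suppose $(A,X)\in S^+$, where the claim holds for all pairs in $S$. By (F2), $(A,X')\in S'^+$ for some small $S'\subseteq S_0$. By the induction hypothesis, $S$ and $S'$ agree on their common domain. Hence $X=X'$.

Thus $S_0$ is an assignment, and monotonicity gives $S_0\subseteq S_0^+$. Conversely, let $A\in\operatorname{dom}S_0^+$. Its components form a set. By Replacement, the restriction $S$ of $S_0$ to the terms convertible to these components is small. So $(A,S_0^+(A))\in S^+\subseteq S_0$. ∎

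The class $\operatorname{dom}S_0$ is saturated, by the first row of the table. Let $S_{k+1}$ be $S_k^+$, extended by giving the value $\operatorname{dom}S_0$ to every term convertible to $\mathsf U_0$. Here $k$ is a numeral of the metatheory, so each $S_k$ is defined by explicit formulas. Lemma 4 and monotonicity give

$$S_0\subseteq S_1\subseteq S_2\subseteq\cdots.$$

We say that $A$ *has level $k$* if $A\in\operatorname{dom}S_k$. We then write $[\![A]\!]=S_k(A)$, which does not depend on $k$.

## 6. Soundness

Fix $k$. A substitution $\sigma$ *satisfies* a context $\Gamma$ if, for each declaration $x:A$ in $\Gamma$, the term $A\sigma$ has level $k$ and $x\sigma\in[\![A\sigma]\!]$. The context is *valid* if each such $A\sigma$ has level $k$ whenever $\sigma$ satisfies the preceding declarations.

A judgement in context $\Gamma$ is *valid at level $k$* if $\Gamma$ is valid and the following holds for every $\sigma$ satisfying $\Gamma$.

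- For "$A$ type": $A\sigma$ has level $k$.
- For $a:A$: $A\sigma$ has level $k$ and $a\sigma\in[\![A\sigma]\!]$.
- For an equality of terms or types: its two sides are convertible after applying $\sigma$.

By induction on its length, a valid context has the same satisfying substitutions at all higher levels. So validity persists when $k$ increases.

Replace the proof constants for AC and CT by the closed terms

$$\mathsf{ac}=\lambda h.\langle\lambda x.\pi_0(hx),\ \lambda x.\pi_1(hx)\rangle,\qquad\mathsf{ct}=\lambda f.\langle\mathsf{quote}(f),\ \lambda x.\mathsf{run}(\mathsf{quote}(f),x)\rangle.$$

**Proposition 5.** *For each judgement derivable from the rules of §2 with AC and CT, there is a $k$ such that CZF+REA proves its validity at level $k$.*

*Proof.* We use induction on the derivation, taking $k$ above the levels of the premises.

*Structural and equality rules.* Context formation, assumption and weakening follow from the definitions. Substitution follows from the identity $(t[a/x])\sigma=t(\sigma,x\mapsto a\sigma)$. Conversion holds because convertible types have the same value. The equality rules hold because $\equiv$ is a congruence containing the computation rules. For congruence under a binder, extend $\sigma$ by sending the bound variables to fresh variables. This is allowed because variables lie in every saturated class.

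For the remaining rules, fix $\sigma$ satisfying the context of the conclusion and omit it from the notation. The same use of fresh variables shows:

> (∗) Every term typed by a premise, and every type formed by a premise, is normalizable, even if that premise has additional variables in its context.

*Formation.* The rules for $\mathsf U_0$ and its elements hold because $[\![\mathsf U_0]\!]=\operatorname{dom}S_0$. A compound type is normalizable by (∗), and the premises put its components in some $\operatorname{dom}S_j$. It therefore lies in $\operatorname{dom}S_j^+$. For closure of $\mathsf U_0$, take $j=0$ and use $S_0^+=S_0$. This includes $\lhd$ and $\ltimes$: the premises on $V$ and $C$ put $Vb$ and $C[b,i]c$ in $\operatorname{dom}S_0$, where all values are sets.

*Functions and introductions.* Abstraction is Lemma 2(a). Application and the introduction rules of the inductive types hold by the definitions of their values.

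*Eliminations.* Let $t$ lie in the value of the type being eliminated. We show that $\mathsf E(t,\dots)$ lies in the value of the corresponding instance of $P$. For lists and covers, we argue by induction on the generation of $t$.

If $t$ is neutral, so is $\mathsf E(t,\dots)$, by (∗) and Lemma 1(c), and we are done. Otherwise $t$ is convertible to an introduction form whose arguments lie in the values of their types. We may replace $t$ by that form. In the case of $\mathsf{id}(b)$, we may also replace both endpoints by $b$.

Now $\mathsf E(t,\dots)$ reduces to an instance of a branch. The premise for that branch gives the claim, provided that its recursive argument, if any, lies in the value of its type. For $\mathsf{cons}$, this is the induction hypothesis. For $\mathsf{tr}(a,i,r)$, the induction hypothesis gives

$$\mathsf E_\lhd(rbu,d,d')\in[\![P[b,rbu]]\!]\qquad\text{for all }b\in[\![A]\!],\ u\in[\![C[a,i]b]\!].$$

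Two uses of Lemma 2(a) then put $\lambda y.\lambda u.\mathsf E_\lhd(ryu,d,d')$ in the required product.

*Positivity.* Lemma 3(a) gives the rules for $\mathsf{ax}_1$ and $\mathsf{ax}_2$. Lemma 3(b), with $\mathbf P(a)=[\![P[a]]\!]$, gives coinduction. Since $\mathbf P(a)$ may be a proper class, $P$ need not be small.

*Choice.* Let $h$ lie in the value of the antecedent of AC, and put $f=\lambda x.\pi_0(hx)$. By Lemma 2, $f\in[\![\Pi_{x:A}B]\!]$, and for $a\in[\![A]\!]$,

$$\pi_1(ha)\in[\![R(a,\pi_0(ha))]\!]=[\![R(a,fa)]\!].$$

Lemma 2(a) now gives $\mathsf{ac}\in[\![\mathbf{AC}]\!]$.

*Church's thesis.* By list induction, a member of $[\![\mathsf N]\!]$ with closed normal form is convertible to a numeral.

Let $f\in[\![\mathsf N\to\mathsf N]\!]$, which we may take to be normal, and put $e=\mathsf{quote}(f)$. If $f$ is open, $e$ is neutral. If $f$ is closed, $e\equiv\overline{e_f}$. In both cases $e\in[\![\mathsf N]\!]$. By Lemma 2(a), it remains to show, for normal $a\in[\![\mathsf N]\!]$, that

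$$\mathsf{run}(e,a)\in\big[\!\big[\,\Sigma_{z:\mathsf N}\big(\mathsf{Id}(\mathsf N,\tau[e,a,z],\bar0)\times\mathsf{Id}(\mathsf N,fa,U(z))\big)\big]\!\big].\tag{4}$$

If $f$ or $a$ is open, then $\mathsf{run}(e,a)$ is neutral, so (4) holds.

Otherwise $a$ is a numeral $\bar n$. The term $f\bar n$ is a closed member of $[\![\mathsf N]\!]$, so $f\bar n\equiv\bar m$ for some $m$. By (3), there is a least $z$ with $T(e_f,n,z)$, and $U(z)=m$. By (2),

$$\mathsf{run}(e,a)\equiv\langle\bar z,\langle\mathsf{id}(\bar0),\mathsf{id}(\bar m)\rangle\rangle.$$

Since $\tau[e,a,\bar z]\equiv\bar0$ and $fa\equiv\bar m\equiv U(\bar z)$, this proves (4). Hence $\mathsf{ct}\in[\![\mathbf{CT}]\!]$. ∎

**Proof of the Theorem.** Suppose $\mathbf{mTT}_{cind}+\mathbf{AC}+\mathbf{CT}$ proves $\bot$, possibly using ξ and (1). By §2, we obtain a derivation of $t:\mathsf N_0$ in the empty context, with $t$ closed. By Proposition 5, CZF+REA proves $t\in[\![\mathsf N_0]\!]=\mathrm{Ne}$. By Lemma 1(b), it also proves $t\notin\mathrm{Ne}$. So CZF+REA is inconsistent. ∎

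## 7. Two remarks

**Where REA is used.** It is used only to show that $\mathrm{Cov}$ is a set. If covers are omitted and positivity is kept, the same proof gives consistency with AC+CT relative to CZF alone.

**Numerical realizers.** The idea of Lemma 3 does not depend on using terms. In [MMR22, Definition 5.1(8)], the axioms $\mathbf{REA}_{\bigcup}$ and $\mathbf{RDC}$ are invoked to obtain a largest set $W\subseteq\mathbb N$ satisfying a condition of the form

$$n\in W\ \Longrightarrow\ \theta(n)\wedge\forall n'\in\mathbb N\,\big(\rho(n,n')\to n'\in W\big),$$

where $\theta$ and $\rho$ are bounded formulas not mentioning $W$. That set consists of the $n$ such that every number reachable from $n$ by a finite $\rho$-path, including $n$ itself, satisfies $\theta$. It already exists by Bounded Separation.
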